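\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Orbi-conifolds from sums and products of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Lau's theorem on orbi-conifold transitions
of Schoen's Calabi-Yau threefold and their mirrors. The two singular
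threefolds are level sets of a sum and of a product of Laurent polynomials.
Their resolutions and smoothings come from two nef partitions, and the
discrete Legendre duality is read off from a pair of convex functions.
\end{abstract}

\maketitle

\section{Introduction}

A conifold transition joins two Calabi-Yau threefolds through a nodal variety,
and Morrison \cite{Mor} predicted that mirror symmetry reverses its direction.
The node is the first member of two series of singularities,
\[
O_{k,l}=\{u_1v_1=z^k,\ u_2v_2=z^l\},\qquad G_{k,l}=\{xy=z^kw^l\},
\]
the orbifolded and the generalized conifolds. Their local mirror symmetry is
due to Aganagic-Karch-L\"ust-Miemiec \cite{AKLM} and Kanazawa-Lau \cite{KL}.
Casta\~no-Bernard and Matessi \cite{CM2} obtained compact nodal examples from
Schoen's threefold \cite{Sch}, and Lau extended them to both series. We prove
his result \cite[Theorem 1.1]{Lau} in the following projective form. Here
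$\check P$ is the polygon dual to $P$.

\begin{theorem}[Orbi-conifold transitions of Schoen's threefold]\label{thm:main}
Every pair $(P_1,P_2)$ of reflexive polygons, dual or not, gives a projective
orbifolded conifold $O^{(P_1,P_2)}$ and a projective generalized conifold
$G^{(P_1,P_2)}$. They have projective crepant resolutions $\hat O,\hat G$ and
smoothings $\tilde O,\tilde G$ such that:
\begin{enumerate}
\item $\tilde O^{(P_1,P_2)}$ is a Schoen threefold;
\item $\tilde O^{(P_1,P_2)}$ is mirror to $\hat G^{(\check P_1,\check P_2)}$
in the sense of Gross-Siebert;
\item $\hat O^{(P_1,P_2)}$ is mirror to $\tilde G^{(\check P_1,\check P_2)}$
in the same sense.
\end{enumerate}
\end{theorem}

Thus $O$ is a degeneration of a Schoen threefold and $G$ is a blow-down of a
mirror Schoen threefold, as in the detailed version \cite[Theorem 5.9]{Lau}.
The singular loci listed there are recovered in Proposition \ref{prop:sing}.

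Lau's proof glues affine threefolds from polytopes and fan structures,
compactifies torus fibrations over them, and modifies the affine structures to
make them simple. It relies on the Lagrangian fibrations of \cite{CM1}, a
tropical smoothing theorem of \cite{CM2}, and the reconstruction theorem of
\cite{GS2}. We use none of these. If $f_j$ is the Laurent polynomial with
binomial coefficients along the edges of $P_j$, our threefolds are
compactifications of
\[
f_1+f_2=c\qquad\text{and}\qquad (f_1+c)(f_2+c)=1
\]
in $(\C^\times)^2\times(\C^\times)^2$, with $|c|$ large. The singularities and
smoothings can be seen from the equations. The main observation is that both
mirror pairs are Batyrev-Borisov pairs, cut out by two equations in (2) and by
three equations in (3).

That Batyrev-Borisov duality is a discrete Legendre transform is a theorem of
Gross \cite[Section 3]{Gr}; see also Haase-Zharkov \cite{HZ}. We prove what we
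need in full. The form of the degenerations, the perturbation by a large
anticanonical multiple and the monodromy formula follow Gross. We shorten the
argument by writing down the two polarizations explicitly.

The partition for (2) extends the one used for
$\bP^2\times\bP^2\times\bP^1$ by Hosono-Saito-Stienstra \cite{HSS} and in
\cite[Section 4]{Gr}. The map $\hat G\to G$ is modeled on the determinantal
contractions of \cite{GH}. The elliptic surfaces defined by the $f_j$ were
studied by Grassi-Gugiatti-Lutz-Petracci \cite{GGLP}. Prince \cite{Pr} treats
other threefolds attached to products of reflexive polygons by the
Gross-Siebert algorithm.

Section \ref{sec:review} fixes definitions, and Section \ref{sec:aff} proves
the Legendre duality. Section \ref{sec:surf} deals with the surfaces. Theorem
\ref{thm:main} is proved in Section \ref{sec:Schoen}.

\section{A quick review on toric degenerations}\label{sec:review}

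We work over $\C$. A polytope $K$ has support function
$h_K(y)=\max\pair{K}{y}$ and polar $\{h_K\le1\}$. Normal fans are outer, so
the monomial $z^m$ has a pole of order $\pair mn$ along the toric divisor
$D_n$. A lattice simplex is \emph{elementary} if its only lattice points are
its vertices. A \emph{Schoen threefold} is the fiber product over $\bP^1$ of
two smooth relatively minimal rational elliptic surfaces with section which
have no common critical value.

The following definitions are from \cite[Sections 1 and 4]{GS1}. A \emph{toric
degeneration} is a proper, flat, normal, Gorenstein family $\cX$ over a germ
of a curve, with irreducible normal generic fiber, subject to two conditions.
First, $\cX_0$ is a reduced union of toric varieties, glued in pairs along all
their toric prime divisors. Second, away from a closed set of relative
codimension at least two which contains no toric stratum, the family is
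\'etale locally a monomial on an affine toric variety.

The local model along a stratum is given by the cone over a lattice polytope.
These polytopes are the cells of the dual intersection complex $(B,\cP)$. The
fans of the components of $\cX_0$ give affine charts at the vertices, and a
relatively ample line bundle gives a polarization $\phi$. The maximal cells of
the \emph{discrete Legendre transform} of $(B,\cP,\phi)$ are the Newton
polytopes of the components. At the vertex dual to a maximal cell
$\sigma\in\cP$, its fan and polarization are the normal fan and the support
function of $\sigma$.

Let $\dim B=3$. Let $y,y'$ be common vertices of maximal cells
$\sigma,\sigma'$, and consider the loop through $y,\sigma,y',\sigma'$. If
$\omega=[y,y']$ is an edge and $\rho=\sigma\cap\sigma'$ is a $2$-cell, the
monodromy is
\[
\xi\mapsto\xi+\kappa_{\omega\rho}\pair{\check d_\rho}{\xi}d_\omega .
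\]
Here $d_\omega$ is the primitive vector from $y$ towards $y'$, and
$\check d_\rho$ is the primitive conormal of $\rho$ which is positive on
$\sigma$. One calls $(B,\cP)$ \emph{positive} if all
$\kappa_{\omega\rho}\ge0$.

Fix a cell $\tau$ of dimension $1$ or $2$. For a $2$-cell $\rho\supset\tau$,
let $y'$ run over all vertices of $\tau$. The vectors which appear in place of
$\kappa_{\omega\rho}d_\omega$ span the \emph{monodromy polytope} of $\rho$,
defined up to translation. Dually, letting $\sigma'\supset\tau$ vary gives a
polytope of covectors for each edge $\omega\subset\tau$. A positive $(B,\cP)$
is \emph{simple} \cite[Definition 1.60]{GS1} if, for every $\tau$, some of
these $\omega$ and $\rho$ can be colored so that:
\begin{itemize}
\item $\kappa_{\omega\rho}=0$ unless $\omega$ and $\rho$ have the same color;
\item the $\rho$ of color $i$ share one monodromy polytope $\Pi_i$, and the
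Cayley polytope $\Conv\bigcup_i\Pi_i\times\{e_i\}$ is an elementary simplex;
likewise for the $\omega$.
\end{itemize}

\begin{defn}
Two smooth projective Calabi-Yau threefolds are \emph{mirror in the sense of
Gross-Siebert} if they are deformation equivalent to the general fibers of two
polarized toric degenerations whose triples $(B,\cP,\phi)$ are positive,
simple, and discrete Legendre transforms of each other.
\end{defn}

\section{Affine geometries of nef partitions}\label{sec:aff}

Let $M,N$ be dual lattices of rank $r+3$. Lattice polytopes
$0\in\Delta_i\subset M_\R$ and $0\in\nabla_i\subset N_\R$, $1\le i\le r$, form
\emph{dual nef partitions} if $\pair{\Delta_i}{\nabla_j}\le\delta_{ij}$ and
\[
\textstyle\Delta:=\sum\Delta_i\text{ is polar to }\Conv\bigcup\nabla_i,\qquad
\nabla:=\sum\nabla_i\text{ is polar to }\Conv\bigcup\Delta_i .
\]
Either polarity implies the other \cite[Section 3]{Bor}. Let $A_i$ and
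$\check A_i$ be the sets of nonzero lattice points of $\Delta_i$ and
$\nabla_i$. The function $\varphi_i=h_{\Delta_i}$ equals $\delta_{ij}$ on
$\check A_j$, because $h_\Delta\ge1$ on $N\setminus\{0\}$.

Call a fan $\Sigma$ in $N_\R$ \emph{adapted} if it is projective and
simplicial, the $\varphi_i$ are linear on its cones, and its ray generators
are the points of $\bigcup\check A_j$. The generators of a cone then span an
elementary simplex. Indeed, at a lattice point of this simplex the $\varphi_i$
are nonnegative integers with sum $1$, so the point lies in some $\check A_j$
and is a vertex. In particular the toric variety of $\Sigma$ is smooth in
codimension three.

The divisors $D_i=\sum_{n\in\check A_i}D_n$ are base point free with sum $-K$,
and the sections of $\cO(D_i)$ are the Laurent polynomials supported in
$\Delta_i$. By Bertini's theorem, general sections cut out a smooth threefold
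$W$ with trivial canonical bundle, whose intersection with the torus is dense.
An adapted fan $\check\Sigma$ in $M_\R$ gives $\check W$ in the same way.

\begin{theorem}[Gross]\label{thm:BB}
If $W$ and $\check W$ are nonempty and connected, they are mirror in the sense
of Gross-Siebert.
\end{theorem}

The proof consists of the next four lemmas.

\subsection{Two convex functions}
For lattice polytopes $Q\subset N_\R$ and $\check Q\subset M_\R$ with normal
fans $\check\Sigma$ and $\Sigma$, put
\[
T_i(y)=\max_{m\in\Delta_i\cap M}\big(\pair my-h_Q(m)\big),\qquad
\check T_i(x)=\max_{n\in\nabla_i\cap N}\big(\pair xn-h_{\check Q}(n)\big).
\]
The $T_i$ are nonnegative and vanish on $Q$. The facet inequalities of
$Q+\nabla$ say that $Q+\nabla=\{T_1,\dots,T_r\le1\}$. The same holds for
$\check T_i$, $\check Q$ and $\check Q+\Delta$.

\begin{lemma}[Polarizations]\label{lem:conj}
One can choose $Q,\check Q$ and integral convex piecewise affine functions $H$
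on $N_\R$ and $\check H$ on $M_\R$, with slopes in $\check Q$ and $Q$
respectively, such that $\Phi=H+\sum T_i$ and
$\check\Phi=\check H+\sum\check T_i$ satisfy
\begin{equation}\label{eq:conj}
\Phi(y)=\max_{x\in\check Q+\Delta}\big(\pair xy-\check H(x)\big),\qquad
\check\Phi(x)=\max_{y\in Q+\nabla}\big(\pair xy-H(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Take any $Q$ and $\check Q_0$ with the given normal fans, and let
$\check Q=\check Q_0+R\Delta$. As $R\to\infty$, the face of $\check Q/R$
maximizing $n\in N_\R$ tends to the face of $\Delta$ maximizing $n$. There are
finitely many faces and cones, and cones are closed. So for a large integer
$R$ and all $n$:
\begin{itemize}
\item[$(*)$] a cone of $\check\Sigma$ containing a maximizer of $n$ on
$\check Q$ also contains a maximizer of $n$ on $\Delta$.
\end{itemize}
Define
\[
\check H=h_Q,\qquad
H(y)=\max_{x\in\check Q}\min_{q\in Q}\pair x{y-q}
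=\min_{q\in Q}h_{\check Q}(y-q).
\]
Dilating $\check Q$ preserves $(*)$ and rescales $H$, so we may assume that
$H$ is integral.

If $y=q+n$ with $q\in Q$, then
\begin{equation}\label{eq:ineq}
H(y)\le h_{\check Q}(n),\qquad T_i(y)\le\varphi_i(n).
\end{equation}
We claim that every $y$ has a decomposition for which all of these are
equalities. Take a saddle point $(x,q)$ in the definition of $H(y)$. Then
$H(y)=h_{\check Q}(n)=\pair xn$, and $x$ lies in the normal cone of $Q$ at
$q$. By $(*)$ this cone contains some $x'\in\Delta$ with
$\pair{x'}n=\sum\varphi_i(n)$. Write $x'=\sum c_mm$ in terms of its
generators. We have $\sum_{m\in A_i}c_m=h_{\nabla_i}(x')\le1$, and each
generator $m\in A_i$ satisfies $\pair mn=\pair my-h_Q(m)\le T_i(y)$. Hence
$\sum\varphi_i(n)\le\sum T_i(y)$, which proves the claim.

It follows that $\Phi(y)=\min_{q\in Q}h_{\check Q+\Delta}(y-q)$. By the
minimax theorem this is the first identity.

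Next, $\check\Phi(x)$ is the maximum of
$\pair x{q+\sum n_i}-\sum h_{\check Q}(n_i)$ over $q\in Q$ and
$n_i\in\nabla_i\cap N$. So \eqref{eq:ineq} gives ``$\le$'' in the second
identity. Conversely, decompose $y\in Q+\nabla$ as in the claim, and write
$n=\sum c_aa$ in terms of the generators of a cone of $\Sigma$. Then
$\sum_{a\in\check A_i}c_a=\varphi_i(n)=T_i(y)\le1$, and therefore
\[
\textstyle\pair xy-H(y)
=\pair xq+\sum c_a\big(\pair xa-h_{\check Q}(a)\big)\le\check\Phi(x).\qedhere
\]
\end{proof}

From now on only the statement of Lemma \ref{lem:conj} is used, so every
argument applies to both sides. Let $\cD$ be the decomposition of $N_\R$ into
domains of linearity of $\Phi$, and write $\partial\Phi(y)$ for the set of
subgradients of $\Phi$ at $y$. Put
\[
B=\{T_1=\dots=T_r=1\},\qquad\check B=\{\check T_1=\dots=\check T_r=1\}.
\]
By \eqref{eq:conj}, the vertices of $\cD$ are slopes of $\check H$, hence
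lattice points of $Q$, and the recession cones of $\cD$ form the fan $\Sigma$.
Each $T_i$ is affine on each cell $C\in\cD$, being a convex summand of $\Phi$.
Let $\tau_0$ be the convex hull of the vertices of $C$. Let $\tau_i$ be the
convex hull of the generators of its recession cone which lie in $\check A_i$.
Then $C$ meets $B$ exactly when no $\tau_i$ is empty, and in that case
\begin{equation}\label{eq:cell}
C\cap B=\tau_0+\tau_1+\dots+\tau_r .
\end{equation}
For a vertex $y$ of this decomposition of $B$ we write $\tau_i=\{n_i(y)\}$,
$i\geq1$.

\subsection{The degeneration and its Legendre transform}

\begin{lemma}[Toric degeneration]\label{lem:deg}
The family of threefolds $W$ has a polarized toric degeneration whose dual
intersection complex is $B$ with the cells \eqref{eq:cell}. At a vertex $y$
the chart is the projection along $n_1(y),\dots,n_r(y)$, and the Newton
polytope is $\partial\Phi(y)$.
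\end{lemma}

\begin{proof}
The fan over $\cD\times\{1\}$ defines a toric variety $t:\cV\to\C$, polarized
by $\Phi$. Its central fiber is reduced, and its other fibers have the fan
$\Sigma$. Denote the closure of $D_i$ again by $D_i$. The monomials
$t^{h_Q(m)}z^m$, $m\in\Delta_i\cap M$, are sections of $\cO(D_i)$. On the chart
of a cell $C$, one which computes $T_i|_C$ is a generator, and its inverse
$w_i$ is an equation of $D_i$. In particular
$-K_\cV=\operatorname{div}t+\sum D_i$ is Cartier. Let $F_i$ be a general linear
combination of these sections, and define $\cX\subset\cV$ by the equalities of
sections
\[
1=tF_i,\qquad i=1,\dots,r .
\]
For small $t\neq0$ the fiber is a smooth member of the family of $W$. On a
chart the equations read $w_i=tu_i$, where $u_i=w_iF_i$ is regular. So $\cX_0$
is cut out by $w_0:=t,w_1,\dots,w_r$. It is supported on the strata whose
cells meet $B$.

Let $C$ be such a cell. The orders of $w_0,\dots,w_r$ send the generators of
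the cone over $C$ onto the standard basis of $\Z^{r+1}$. Splitting this map
identifies the cone with the cone over
$\bigcup\tau_i\times\{e_i\}\subset\R^3\times\R^{r+1}$; compare \cite{Alt}. The
ring of the chart thus has the basis
\[
z^aw_0^{k_0}\cdots w_r^{k_r},\qquad a\in\Z^3,\quad k_i\ge h_{\tau_i}(a).
\]
Setting all $w_i=0$ leaves the monomials with $k_i=h_{\tau_i}(a)$. Hence
$\cX_0$ is a reduced union of toric threefolds, one for each vertex of
$C\cap B$, meeting in pairs along divisors indexed by the edges. It has the
expected dimension, so near $t=0$ the family $\cX$ is flat and Gorenstein. It
is smooth outside $\operatorname{Sing}\cX_0$, and hence normal.

Setting all $w_i=t$ instead leaves the monomials $z^at^k$ with
$k\ge\sum h_{\tau_i}(a)$. So $\{w_1=\dots=w_r=t\}$ is the toric variety of the
cone over $C\cap B$. Take a point of the closed orbit at which all $u_i$ are
nonzero. Choose vertices $n_i\in\tau_i$, regarded as one-parameter subgroups
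which scale $w_j$ with weight $\delta_{ij}$. The map
$p\mapsto\prod_{i\ge1} n_i(u_i(p))^{-1}\cdot p$ fixes $t$ and the invertible
monomials, and multiplies every other monomial by a unit. So it is \'etale at
our point, and it pulls $\{w_1=\dots=w_r=t\}$ back to $\cX$.

This gives the local models outside
$\operatorname{Sing}\cX_0\cap\{\prod F_i=0\}$. That set contains no stratum,
since the $F_i$ are nonzero at the torus fixed points. Finally, the component
of $\cX_0$ at $y$ is a toric stratum of $\cV$, so its fan and Newton polytope
are the stated ones.
\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
With these polarizations, $B$ and $\check B$ are discrete Legendre transforms
of each other.
\end{lemma}

\begin{proof}
Let $y\in B$ and $x\in\partial\Phi(y)\subset\check Q+\Delta$. For each $i$,
the smallest cell of $\cD$ containing $y$ recedes in a direction
$n\in\check A_i$. The slope of $\Phi$ in this direction is $\pair xn$, and by
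\eqref{eq:conj} it is also $h_{\check Q+\Delta}(n)=h_{\check Q}(n)+1$. So
$\check T_i(x)=1$. Thus $\partial\Phi(B)\subset\check B$, and likewise
$\partial\check\Phi(\check B)\subset B$.

We have $\Phi=H+r$ on $B$ and $\check\Phi=\check H+r$ on $\check B$. So for
$y\in B$ and $x\in\check B$, \eqref{eq:conj} gives
\[
x\in\partial\Phi(y)\iff\pair xy=\check H(x)+H(y)+r
\iff y\in\partial\check\Phi(x).
\]
The cells of $\check B$ are the nonempty sets
$\{x\in\check B:y\in\partial\check\Phi(x)\}$. They are therefore exactly the
Newton polytopes $\partial\Phi(y)$, $y\in B$. If $x$ is the vertex dual to a
maximal cell $\sigma$ of $B$, then $\partial\check\Phi(x)=\sigma$. So the fan
and the polarization at $x$ are the normal fan and the support function of
$\sigma$.
\end{proof}

\begin{lemma}[Monodromy]
$B$ is positive and simple.
\end{lemma}

\begin{proof}
For a maximal cell $\sigma=C\cap B$, let $m_i(\sigma)\in A_i$ be the slope of
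$T_i$ on $C$. The $m_i(\sigma)$ cut out the tangent space of $\sigma$, and
$\pair{m_i(\sigma)}{n_j(y)}=\delta_{ij}$ for vertices $y$ of $\sigma$. Consider
the loop $y,\sigma,y',\sigma'$, and mark the data of $y',\sigma'$ with primes.
Passing to $\sigma'$ at $y'$ sends a vector $\xi$ tangent to $\sigma$ to
$\xi-\sum\pair{m_i'}\xi n_i'$. Returning at $y$ gives the monodromy
\begin{equation}\label{eq:mon}
\textstyle\xi\mapsto\xi+\sum_i\pair{m_i-m_i'}\xi\,(n_i'-n_i).
\end{equation}

Fix a cell $\tau$. The $n_i(y)$ with $y\in\tau$ generate a cone of $\Sigma$.
The $m_i(\sigma)$ with $\sigma\supset\tau$ generate a cone of $\check\Sigma$,
since they are normals of facets of $Q+\nabla$ containing $\tau$. So each of
the two sets spans an elementary simplex.

Along an edge $\omega$, each $n_i'-n_i$ is a nonnegative multiple of
$d_\omega$, by \eqref{eq:cell}. The edges of an elementary simplex are
primitive and pairwise non-parallel. Hence at most one of these differences is
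nonzero, and it equals $d_\omega$. Its index, if there is one, is the color of
$\omega$. Across a $2$-cell $\rho$, each $m_i-m_i'$ is a nonnegative multiple
of $\check d_\rho$, by convexity of $T_i$. We color $\rho$ in the same way.

By \eqref{eq:mon}, $\kappa_{\omega\rho}$ is $1$ if $\omega$ and $\rho$ have the
same color, and $0$ otherwise. Keep only the colors which occur both on some
$\omega\subset\tau$ and on some $\rho\supset\tau$. Up to sign and translation,
the monodromy polytopes of color $i$ are $\Conv\{n_i(y):y\in\tau\}$ and
$\Conv\{m_i(\sigma):\sigma\supset\tau\}$. Their Cayley polytopes are faces of
the two elementary simplices.
\end{proof}

\section{Rational elliptic surfaces with type-A singularities}\label{sec:surf}

Let $P$ be a reflexive polygon. The \emph{order} of a corner is $|\det(a,b)|$,
where $a,b$ are the primitive edge vectors there. Let $X=X_P$ be the toric
surface with moment polygon $P$, and $Y=Y_P$ its minimal resolution. The rays
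of $Y$ are generated by the boundary lattice points of $\check P$.
Anticanonical sections on either surface are the Laurent polynomials supported
in $P$.

Let $s$ be the section given by the constant $1$; it cuts out the toric
boundary. Let $f=f_P$ have constant term $0$ and coefficients
$\binom l0,\dots,\binom ll$ along each edge of length $l$. Put
\[
S=\{f=\lambda s\}\subset X\times\bP^1_\lambda .
\]

\begin{lemma}[Singularities]\label{lem:S}
Each corner of order $k$ gives a point of $S$ over $\lambda=\infty$ with local
equation $uv=\mu^k$, where $\mu$ is any coordinate on $\bP^1$ centered at
$\infty$. The map $\lambda$ is smooth at all other points over $\infty$. Each
edge of length $l$ gives an $A_{l-1}$ point over a finite value of $\lambda$.
The surface has no further singular points.
\end{lemma}

\begin{proof}
At a corner $p$, reflexivity makes $(a,-p)$ and $(-p,b)$ lattice bases, so
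$a+b=-kp$. After dividing sections by $z^p$, the chart of $X$ is $uv=s^k$, and
$f$ is a unit at its origin. There $s=f/\lambda$ is a unit times $\mu$, and
the unit can be absorbed in $u$. Elsewhere on the boundary $ds\ne0$, which
gives the second assertion.

The pencil has one base point for each edge. In suitable coordinates $(s,y)$
centered there,
\begin{equation}\label{eq:base}
f=y^l+\alpha s
\end{equation}
with $\alpha$ a regular function. So $S$ is given by $y^l=s(\lambda-\alpha)$.
Away from the base points, $S$ is isomorphic to $X$.
\end{proof}

\begin{lemma}[Two deformations]\label{lem:def}
Let $\epsilon$ range over a small disc.
\begin{enumerate}
\item Let $g$ be a general anticanonical section, and
$f_\epsilon=f+\epsilon^dg$ with $d$ sufficiently divisible. The surfaces
$\{f_\epsilon=\lambda s\}\subset X\times\bP^1$ have crepant resolutions
$\hat S_\epsilon$ which form a smooth projective family of relatively minimal
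rational elliptic surfaces with section. The fiber over $\infty$ is always the
toric boundary of $Y$. For $\epsilon\ne0$ we have
$\hat S_\epsilon=\{f_\epsilon=\lambda s\}\subset Y\times\bP^1$.
\item $X$ and $Y$ are the central fibers of flat projective families
$X_\epsilon$ and $Y_\epsilon$, where $X_\epsilon=Y_\epsilon$ is a smooth del
Pezzo surface for $\epsilon\neq0$. In both families the spaces $H^0(-K)$ form
a vector bundle and generate $-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For suitable $d$, the zeros of $f_\epsilon$ on the boundary of $Y$ are
holomorphic functions $y_i(\epsilon)$. They avoid the nodes, and they are
distinct for $\epsilon\ne0$. The base ideal of the pencil is locally
$\big(s,\prod_i(y-y_i(\epsilon))\big)$. Blow up these sections one after
another, each on the strict transform of the boundary. Each step removes one
factor from the product and leaves the pencil anticanonical. At the end the
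pencil is free, and the last exceptional curve is a section. The class $-K$ is
that of a fiber, as it is on $\{f_\epsilon=\lambda s\}$ by adjunction. This
gives crepancy and relative minimality.

(2) A smooth surface with $-K$ nef and big is $\bP^1\times\bP^1$,
$\mathbb F_2$, or an iterated blow-up of $\bP^2$ in at most eight points
\cite[Section 8.1]{Dol}. We get $Y_\epsilon$ by deforming $\mathbb F_2$ to
$\bP^1\times\bP^1$, or by moving the points to general position. The higher
cohomology of $-mK$ vanishes for $m\ge0$, by Kawamata-Viehweg vanishing. So the
anticanonical models $X_\epsilon$ form a flat family, with $X_0=X$. Finally,
$-K$ is base point free on $Y$, and hence on the nearby fibers.
\end{proof}

\section{Orbi-conifold transitions of Schoen's threefold and its mirror}
\label{sec:Schoen}

\subsection{The compact orbi-conifolds}
We mark the objects attached to $P_j$ with the index $j=1,2$. For $c\in\C$ with
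$|c|$ large, define
\begin{align*}
O^{(P_1,P_2)}&=\{\lambda_1+\lambda_2=c\}\subset S_1\times S_2,\\
G^{(P_1,P_2)}&=\{(f_1+cs_1)(f_2+cs_2)=s_1s_2\}\subset X_1\times X_2 .
\end{align*}
An equation in $\lambda_1,\lambda_2$ stands for the graph of an isomorphism
$\bP^1\to\bP^1$, so $O$ is a fiber product. It is cut out in
$X_1\times X_2\times\bP^1$ by sections of $-K_{X_j}\boxtimes\cO(1)$, $j=1,2$,
while $G$ is an anticanonical hypersurface. Both have trivial canonical bundle.

\begin{prop}[Singular loci]\label{prop:sing}
$O$ has a point of type $O_{k,l}$ for each pair of corners of $P_1,P_2$ of
orders $k,l$. $G$ has a point of type $G_{k,l}$ for each pair of edges of
lengths $k,l$. In either threefold the remaining singular points lie on
connected curves, one for each corner of order $k>1$ and each edge of length
$k>1$ of $P_1$ or $P_2$. The local model there is $\C^2/\Z_k\times\C$.
\end{prop}

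\begin{proof}
Where one factor of a fiber product is smooth over $\bP^1$, the product is
locally the other factor times $\C$. Since $|c|$ is large, the only pair of
critical values identified in $O$ is $(\infty,\infty)$. The assertions about
$O$ now follow from Lemma \ref{lem:S}. Each curve is the product of a singular
point of one surface with a fiber of the other.

In the fiber product
$G'=\{(\lambda_1+c)(\lambda_2+c)=1\}\subset S_1\times S_2$ no critical values
are identified, so only such curves occur. With $w=\lambda_1+c$, the equations
of $G'$ are
\[
f_1+cs_1=ws_1,\qquad s_2=w(f_2+cs_2).
\]
They are linear in $w\in\bP^1$, and their determinant defines $G$. So
$G'\to G$ is an isomorphism except over pairs of base points, where the fiber
is $\bP^1$.

At such a pair, use \eqref{eq:base} to write $f_1+cs_1=y_1^k+a_1s_1$ and
$f_2+cs_2=y_2^l+a_2s_2$. The function $u=1-a_1a_2$ is a unit, since $|c|$ is
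large. After multiplication by $u$, the equation of $G$ becomes
\[
(us_1-a_2y_1^k)(us_2-a_1y_2^l)=y_1^ky_2^l .
\]
The two factors on the left, together with $y_1,y_2$, are local coordinates.
This is $G_{k,l}$.
\end{proof}

In particular $O$ and $G$ are normal. They are connected because the elliptic
fibers are, and so they are irreducible.

\subsection{Smoothings}

\begin{prop}\label{prop:sm}
$O$ has a smoothing $\tilde O$ which is a Schoen threefold. It is deformation
equivalent to any smooth complete intersection of divisors of
$-K_{Y_j}\boxtimes\cO(1)$, $j=1,2$, in $Y_1\times Y_2\times\bP^1$.
$G$ has a smoothing $\tilde G$ which is deformation equivalent to any smooth
anticanonical hypersurface in $Y_1\times Y_2$.
\end{prop}

\begin{proof}
Deform $X_j$ to $X_{j,\epsilon}$ by Lemma \ref{lem:def}(2), and extend the
equations of $O$ and $G$ in a general way. The resulting families of complete
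intersections are flat, and by Bertini's theorem their nearby fibers are
smooth. The threefold $\tilde O$ is the fiber product of two general
anticanonical pencils on smooth del Pezzo surfaces, so it is a Schoen
threefold.

Now use $Y_{j,\epsilon}$ in place of $X_{j,\epsilon}$. The smooth complete
intersections of either type, for all $\epsilon$, are parametrized by the
complement of a proper analytic subset in a vector bundle over the disc. This
complement is connected.
\end{proof}

\subsection{Resolutions and mirror symmetry}
Inside $\hat S_{1,\epsilon}\times\hat S_{2,\epsilon}$ consider
\[
\hat G_\epsilon=\{(\lambda_1+c)(\lambda_2+c)=1\},\qquad
O'_\epsilon=\{\lambda_1+\lambda_2=c\}.
\]
For small $\epsilon$ the $\hat G_\epsilon$ form a smooth family of Schoen
threefolds, and $\hat G:=\hat G_0$ is a projective crepant resolution of $G$.
The threefold $O'_\epsilon$ is singular only at the pairs of nodes of the two
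fibers over $\infty$. There it has the equation $u_1v_1=u_2v_2$, uniformly in
$\epsilon$. The birational map $O'_0\to O$ is crepant.

We use two standard facts.
\begin{enumerate}
\item[(a)] Let $W\to Z$ be a birational morphism of projective threefolds with
trivial canonical bundles, where $W$ is smooth and $Z$ is at worst nodal. It
contracts no divisor, since $Z$ is terminal. So it is an isomorphism over the
smooth locus, and one of the two small resolutions over each node.
\item[(b)] Let $\alpha,\beta$ be linear on the cones of a projective fan, with
$\alpha-\beta\in\{0,\pm1\}$ on the ray generators. \emph{Cutting} all cones
along $\alpha=\beta$ gives a projective fan on whose cones $\max(\alpha,\beta)$
is linear. It adds the ray through $n+n'$ for each $2$-dimensional cone whose
generators $n,n'$ have the values $1,-1$. Every projective fan has a projective
triangulation with the same rays \cite[Section 11.1]{CLS}.
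\end{enumerate}

Below, $M$ and $N$ are identified by the standard inner product. The polygons
$P_j,\check P_j$ lie in the $j$-th copy of $\R^2$. We write $m_j$ and $n_j$ for
arbitrary boundary lattice points of $P_j$ and $\check P_j$, and $e^*$ for the
function $\pair e\cdot$.

\subsubsection{Resolution of $G^{(\check P_1,\check P_2)}$}\label{sec:two}
In $\Z^2\oplus\Z^2\oplus\Z e$ put $e_1=e$, $e_2=-e$ and
\[
\Delta_j=P_j+[0,e_j],\qquad\nabla_j=\Conv(\check P_j,e_j)\qquad(j=1,2).
\]
Then $\pair{\Delta_i}{\nabla_j}\le\delta_{ij}$, and
$\Delta=P_1\times P_2\times[-1,1]$ is polar to $\Conv(\nabla_1,\nabla_2)$. So
these are dual nef partitions. The fan of $Y_{P_1}\times Y_{P_2}\times\bP^1$ is
adapted. By Proposition \ref{prop:sm}, $W$ is deformation equivalent to
$\tilde O^{(P_1,P_2)}$.

For $\check\Sigma$, cut the fan of
$Y_{\check P_1}\times Y_{\check P_2}\times\bP^1$ along
$h_{\check P_j}=e_j^*$ for $j=1,2$, and triangulate. The ray generators are
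$m_j$, $e_j$ and $m_j+e_j$, and $h_{\nabla_j}=\max(h_{\check P_j},e_j^*)$ is
linear on the cones. So the fan is adapted.

On the torus, $\check W$ has the equations $g_1=w$ and $g_2=w^{-1}$, with $g_j$
general and supported in $\check P_j$. We may take
$g_j=f_{\check P_j,\epsilon}+c$ with $\epsilon\ne0$. The toric morphism to
$Y_{\check P_1}\times Y_{\check P_2}\times\bP^1$ then maps $\check W$
birationally onto $\hat G_\epsilon^{(\check P_1,\check P_2)}$. By (a) this map
is an isomorphism. Theorem \ref{thm:BB} now gives Theorem \ref{thm:main}(2).

\subsubsection{Resolution of $O^{(P_1,P_2)}$}
In $(\Z^2\oplus\Z e_1)\oplus(\Z^2\oplus\Z e_2)$ put, for $j=1,2$,
\begin{align*}
\Delta_j&=\Conv(0,P_j-e_j),&\Delta_3&=\Conv(0,e_1,e_2),\\
\nabla_j&=\Conv(\check P_j,-e_j),&\nabla_3&=(\nabla_1+e_1)+(\nabla_2+e_2).
\end{align*}
The required inequalities follow from $\pair{P_j}{\check P_j}\le1$. The
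pyramid $\Conv(e_j,P_j-e_j)$ has the polar
$\Conv(-e_j,2\check P_j+e_j)=2\nabla_j+e_j$. So $\Conv\bigcup\Delta_i$ is polar
to the product of these two polars, which is $\nabla$. Again we have dual nef
partitions.

Consider the $\bP^1$-bundle over $Y_{\check P_j}$ with ray generators $m_j-e_j$
and $\pm e_j$. The product $\check\Sigma$ of the fans of these two bundles is
adapted, because $h_{\nabla_j}=\max(h_{\check P_j},-e_j^*)$ is linear on its
cones. The complement of $D_{-e_j}$ in the $j$-th bundle is the total space of
$-K$. The $j$-th equation $z^{-e_j}=g_j$ cuts out the graph of the
anticanonical section $g_j$. The third equation therefore defines $\check W$ as
a smooth anticanonical hypersurface in $Y_{\check P_1}\times Y_{\check P_2}$.
By Proposition \ref{prop:sm}, $\check W$ is deformation equivalent to
$\tilde G^{(\check P_1,\check P_2)}$.

For $\Sigma$, start from the fan of $\prod_j(Y_{P_j}\times\bP^1)$. Cut it along
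$h_{P_j}=e_j^*$, which adds the generators $n_j+e_j$. Then cut along
$\max(0,e_1^*)=\max(0,e_2^*)$, which adds all sums of one of $e_1,n_1+e_1$ with
one of $e_2,n_2+e_2$. Finally triangulate. The generators are now the nonzero
lattice points of the $\nabla_i$. The functions
$\varphi_j=\max(0,h_{P_j}-e_j^*)$ and $\varphi_3=\max(0,e_1^*,e_2^*)$ are linear
on the cones. So $\Sigma$ is adapted.

Put $\lambda_j=z^{e_j}$. After rescaling these coordinates, we may take the
general equations of $W$ on the torus to be
\[
f_{1,\epsilon}=\lambda_1,\qquad f_{2,\epsilon}=\lambda_2,\qquad
\lambda_1+\lambda_2=c,
\]
for one small $\epsilon\ne0$. The toric morphism to
$\prod_j(Y_{P_j}\times\bP^1)$ maps $W$ birationally onto $O'_\epsilon$. By (a),
$W$ is a small resolution of $O'_\epsilon$. Making the same choice at each node
for all $\epsilon$ gives a smooth family $\hat O_\epsilon$ which contains $W$.
Its central fiber $\hat O$ is a crepant resolution of $O$.

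To see that the family is projective, take an ample divisor on $W$ supported
outside the torus. Near a node, the points of $O'_\epsilon$ with
$\lambda_1\ne\infty$ lie in the torus. So the part of our divisor in the fiber
over $\infty$ is already positive on all exceptional curves. This part extends
to every $\hat O_\epsilon$, and is relatively ample over $O'_\epsilon$.

Theorem \ref{thm:BB} now gives Theorem \ref{thm:main}(3). Part (1) is contained
in Proposition \ref{prop:sm}, so Theorem \ref{thm:main} is proved.\qed

\begin{remark}[Comparison with the affine orbi-conifolds]
Put $t=1/c$. On the torus, $O^{(P_1,P_2)}$ and $G^{(\check P_1,\check P_2)}$ are
given by
\[
1=t(1+z^{e_j})f_{P_j}\qquad\text{and}\qquad 1=t(z^{e_j}-f_{\check P_j})
\qquad(j=1,2),
\]
in the notation of Section \ref{sec:two}. These are the degenerations of Lemma
\ref{lem:deg} in the unresolved toric varieties of $\Delta$ and $\nabla$, with
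$Q=\check Q=\{0\}$ and $H=\check H=0$. The proofs of Lemmas \ref{lem:deg} and
\ref{lem:dual} still apply, because the nearby fibers are normal and the $F_j$
are nonzero at the torus fixed points. So $O$ and $G$ themselves have Legendre
dual toric degenerations.

The Newton polytopes of the components are, for $O$, the cells of
\[
(P_1\times\partial P_2\times\{1\})\ \cup\
(\partial P_1\times\partial P_2\times[-1,1])\ \cup\
(\partial P_1\times P_2\times\{-1\}).
\]
For $G$ they are the products of an edge of one $\check P_j$ with the triangle
over an edge of the other. Up to the height of the middle boxes, these are the
polytopes glued in \cite[Section 5.2]{Lau}. That paper realizes them by
topological spaces with torus fibrations. We do not construct such fibrations
on our varieties, or homeomorphisms with those spaces; Theorem \ref{thm:main}
does not require them.
\end{remark}

\end{document}
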